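\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\Sg}{\mathcal S_g}
\newcommand{\Ob}{\overline\Omega}

\begin{document}
\title{One-sided Deformation of Scalar Curvature and Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21}

\begin{abstract}
Corvino, Eichmair, and Miao proved that on a compact domain that is not $V$-static, small changes of the scalar curvature and of the volume are realized by localized deformations of the metric. For smooth metrics in dimension at least three, we show that smallness is needed on one side only: the scalar curvature may be lowered, and the volume raised, by any amount. We also admit $V$-static domains, since only non-negative potentials can obstruct the deformation. The deformation obeys a natural estimate if and only if every $V$-static potential changes sign. The main step is an exact, localized, volume-preserving form of Lohkamp's theorem on decreasing scalar curvature. It holds at every metric, and it settles the case left open in Wan's work on uniform limits of constant scalar curvature metrics. As applications, we obtain localized connected sums of prescribed volume, and counterexamples to Min-Oo's conjecture with constant scalar curvature.
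\end{abstract}

\maketitle

\section{Introduction}

Let $(\Ob,g)$ be a compact connected Riemannian manifold of dimension $n$, with interior $\Omega$ and with smooth, possibly empty, boundary. Let $R(g)$ and $V(g)$ denote its scalar curvature and volume, and put $\Theta(g)=(R(g),V(g))$. Given a function $\sigma$ and a number $\tau$, we look for a metric $\gamma$ with
\begin{equation}\label{problem}
R(\gamma)=R(g)+\sigma,\qquad V(\gamma)=V(g)+\tau,
\end{equation}
such that $\gamma-g$ extends by zero across $\partial\Omega$. A subscript $0$ on a function space indicates that the extension by zero has the stated regularity. For example, $C_0^\infty$ consists of the smooth functions or tensors that vanish to infinite order on $\partial\Omega$.

The linearization of \eqref{problem} is obstructed by the solutions $(f,\kappa)$, $\kappa\in\R$, of
\begin{equation}\label{vstatic}
L_g^*f:=-(\Delta_gf)g+\nabla_g^2f-f\Ric(g)=\kappa g\quad\text{on }\Omega.
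\end{equation}
If there is a non-trivial solution, then $g$ is called \emph{$V$-static} and $f$ a \emph{$V$-static potential}. When $\kappa=0$, one speaks of a \emph{static potential}. Corvino, Eichmair, and Miao \cite[Theorem 1.1]{cem} solved \eqref{problem} under two assumptions: $g$ is not $V$-static, and $(\sigma,\tau)$ is small in a weighted H\"older norm.

In this paper we weaken both assumptions. Fix $p\in(n,\infty)$ and write $\sigma^\pm=\max\{\pm\sigma,0\}$.

\begin{thm}\label{main}
Let $g$ be smooth and $n\geq3$. Suppose that \eqref{vstatic} has no non-trivial solution with $f\geq0$ and $\kappa\geq0$. Then there is $\epsilon>0$ such that, for all $\sigma\in C_0^\infty$ and $\tau\in\R$ with
\[
\|\sigma^+\|_{L^p}<\epsilon\quad\text{and}\quad\tau>-\epsilon,
\]
the problem \eqref{problem} has a smooth solution $\gamma$ with $\gamma-g\in C_0^\infty$.
\end{thm}

No bound is imposed on $\sigma^-$, on the derivatives of $\sigma$, or on $\tau$ from above. The next theorem identifies the domains on which, for small $\tau$, the solution can be kept close to $g$ with a linear estimate.

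\begin{thm}\label{iff}
Let $g$ be smooth and $n\geq3$. The following are equivalent.
\begin{enumerate}
\item[a)] Every $V$-static potential on $\Omega$ changes sign.
\item[b)] There are $\epsilon,C>0$ such that, whenever $\sigma\in C_0^\infty$ and $\|\sigma^+\|_{L^p}+|\tau|<\delta<\epsilon$, the problem \eqref{problem} has a smooth solution $\gamma$ with $\gamma-g\in C_0^\infty$ and
\[
|\gamma-g|\leq C\delta,\qquad|\nabla_g\gamma|\leq C(\delta+\sigma^-)^{1/2}\quad\text{on }\Ob.
\]
\end{enumerate}
\end{thm}

Under condition a), data that are small in a H\"older norm give solutions that are small in the corresponding H\"older norm. Here finite regularity suffices, and no derivatives are lost.

\begin{thm}\label{holder}
Let $g$ be of class $C^{k,\alpha}$, where $k\geq4$ and $\alpha\in(0,1)$, and let $0\leq m\leq k-2$. Suppose either that $n\geq2$ and $g$ is not $V$-static, in which case put $\beta=1$, or that $n\geq3$, $g$ is $V$-static, and every $V$-static potential changes sign, in which case put $\beta=\frac12$. There are $\epsilon,C>0$ such that, if $\sigma\in C_0^{m,\alpha}$ and $\|\sigma\|_{C^{m,\alpha}}+|\tau|<\epsilon$, then \eqref{problem} has a solution with $\gamma-g\in C_0^{m+2,\alpha}$ and
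\[
\|\gamma-g\|_{C^{m+2,\alpha}}\leq C\big(\|\sigma\|_{C^{m,\alpha}}+|\tau|\big)^\beta.
\]
The exponent $\beta$ is optimal. The solution is smooth when $g$ and $\sigma$ are.
\end{thm}

The first alternative, with $k=4$ and $m=0$, is \cite[Theorem 1.1]{cem} with unweighted norms in place of weighted ones. We do not address the exponential decay of $\gamma-g$ at $\partial\Omega$ obtained there, nor $V$-static metrics in dimension two.

\begin{example}\label{ex:sphere}
Every domain $\Omega$ in the unit sphere $\Sph^n\subset\R^{n+1}$ is $V$-static. The solutions of \eqref{vstatic} are $f=c+\langle b,x\rangle$ with $\kappa=-(n-1)c$, cf. \cite[Section 2.1]{cem}. Hence Theorem \ref{main} applies exactly when $\Omega$ is not contained in a hemisphere. For instance, $\Omega$ may be an arbitrarily thin tube around a suitable curve. For geodesic balls larger than a hemisphere, some localized increase of the scalar curvature was obtained by Hang and Wang \cite{hw}.
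\end{example}

\begin{example}
Consider the product metric on $[0,T]\times\Sph^{n-1}$, $n\geq3$. The mixed components of \eqref{vstatic} give $f=f_1(t)+f_2(\omega)$. The $dt^2$ component gives $-\Delta f_2=\kappa$, so that $\kappa=0$ and $f_2$ is constant. What remains is $f''+(n-2)f=0$. Thus the cylinder is always static, and it satisfies condition a) exactly when $T>\pi/\sqrt{n-2}$.
\end{example}

\begin{example}
The hypothesis of Theorem \ref{main} cannot be omitted. On a Euclidean domain, where $(f,\kappa)=(1,0)$ is a solution, the conclusion contradicts the Positive Mass Theorem. Nor is it enough to exclude solutions with $\kappa=0$. A closed hyperbolic three-manifold is not static, but $(f,\kappa)=(1,2)$ is a solution, and by Perelman's work no metric with scalar curvature $-6$ on it has smaller volume; see \cite{ast}.
\end{example}

Theorems \ref{main} and \ref{iff} rest on the following result, which needs no hypothesis on the metric.

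\begin{thm}\label{exact}
Let $(M,g)$ be a smooth Riemannian manifold without boundary, of dimension $n\geq3$. Let $\sigma\leq0$ be smooth, let $U$ be a neighborhood of $\supp\sigma$, and let $\eta:M\to(0,\infty)$ be continuous. There is a smooth metric $\gamma$, equal to $g$ outside $U$, with
\[
R(\gamma)=R(g)+\sigma,\qquad|\gamma-g|\leq\eta,\qquad|\nabla_g\gamma|\leq5|\sigma|^{1/2}+\eta.
\]
If $\sigma$ has compact support, then $\gamma$ can be chosen to agree with $g$ outside a compact set and to give this set the same volume as $g$.
\end{thm}

Lohkamp \cite{lohkamp} proved that a decrease of the scalar curvature can be prescribed \emph{up to an arbitrarily small error} by a localized $C^0$-small deformation. Aliouane, Rifford, and Theilli\`ere \cite{art} obtained such approximate solutions by convex integration. Wan \cite{wan} removed the error by a global conformal change when $R(g)+\sigma$ is a constant $c$, provided that $M$ is closed or $c\leq0$. He left open the case $c>0$ on open manifolds. Theorem \ref{exact} with $\sigma=c-R(g)$ covers all cases:

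\begin{cor}
Let $c\in\R$. On a manifold without boundary of dimension $n\geq3$, every smooth metric $g$ with $R(g)\geq c$ is a uniform limit of smooth metrics of constant scalar curvature $c$ that are locally bounded in $C^1$. They can be taken complete if $g$ is complete.
\end{cor}

Our next application extends the gluing theorem \cite[Theorem 1.6]{cem} for smooth metrics. In that theorem neither gluing region is $V$-static, and the volume is the sum of the original volumes.

\begin{thm}\label{glue}
Let $(M_i,g_i)$, $i=1,2$, be smooth compact Riemannian manifolds of dimension $n\geq3$, with the same constant scalar curvature $c$ and with volumes $V_i$. Let $U_i\Subset\mathrm{int}(M_i)$ be non-empty connected smooth domains, neither of which carries a non-negative static potential. For every $v>V_1+V_2$ there is a smooth metric on $M_1\#M_2$ with scalar curvature $c$ and volume $v$ that agrees with $g_i$ on $M_i\setminus U_i$. If $(\overline U_1,g_1)$ satisfies the hypothesis of Theorem \ref{main}, then for some $\epsilon>0$ the same holds for every $v>V_1+V_2-\epsilon$.
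\end{thm}

By Example \ref{ex:sphere}, both assertions apply to round spheres when neither $U_i$ lies in a hemisphere.

Localized deformation of scalar curvature originates with Corvino \cite{corvino}. It was developed further in \cite{cd,cem,sheng}, among others, either assuming that there are no potentials or working modulo them. Near a point where a potential is positive one has instead the rigidity and comparison results of Qing and Yuan \cite{qy,yuan}. Our linear theory uses operators of Bogovski\u{\i} type. These were applied to the constraint equations by Mao, Oh, and Tao \cite{mot} and constructed in great generality by Isett, Mao, Oh, and Tao \cite{imot}. The linear results below, and the resulting gain of regularity in the first alternative of Theorem \ref{holder}, are variants of their theory. The use of quadratic terms to overcome a cokernel appears in the obstruction-free gluing near flat data of Czimek and Rodnianski \cite{cr} and of \cite{mot}, and in the work of Brendle, Marques, and Neves \cite{bmn}. Our oscillatory ansatz is a version of that in \cite{art,wan}. Adding volume along thin cylinders goes back to Gromov and Lawson \cite{gl} and Kobayashi \cite{kobayashi}.

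The main difficulty is to turn an oscillatory approximate solution into an exact one without losing the support. The curvature of the approximate solutions is unbounded, so the known localized deformation theorems do not apply to them uniformly. We use a correction that is conformal where the metric oscillates and of Bogovski\u{\i} type near the boundary. This leaves a finite-dimensional obstruction, which we remove by varying the background metric and the amplitude of the oscillation.

In the last section we also show that Min-Oo's conjecture fails within the class of metrics of constant scalar curvature $n(n-1)$.

\section{The linearized problem}

In this section $n\geq2$, and $g$ is of class $C^{k,\alpha}$ with $k\geq4$ unless it is said to be smooth.

\subsection{Function spaces and notation}
We regard $\Ob$ as a domain in a closed manifold $N$, with $N=\Omega$ if $\partial\Omega=\varnothing$, and we extend $g$ to $N$. The spaces $L^p_0=L^p(\Omega)$, $W_0^{m,p}$, and $C_0^{m,\alpha}$ consist of the functions or symmetric tensors on $N$ of the indicated class that vanish outside $\Ob$. Since $p>n$, the space $W^{1,p}(N)$ is an algebra, and $W^{2,p}(N)$ embeds compactly in $C^1(N)$.

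An \emph{operator of order $r$} is a pseudodifferential operator with symbol of class $S^r_{1,0}$. On $N$, such operators are bounded with a loss of $r$ derivatives on the scales $W^{m,q}$, $1<q<\infty$, and $C^{m,\alpha}$; see \cite[Chapter 13]{taylor}.

Unlabeled norms, traces, integrals, and covariant derivatives refer to $g$. Let $\gamma=g+h$ and $\Gamma^l_{ij}=\frac12\gamma^{la}(\nabla_ih_{ja}+\nabla_jh_{ia}-\nabla_ah_{ij})$. Tracing the identity
\[
\Ric(\gamma)_{ij}=\Ric(g)_{ij}+\nabla_l\Gamma^l_{ij}-\nabla_i\Gamma^l_{lj}+\Gamma^l_{la}\Gamma^a_{ij}-\Gamma^l_{ia}\Gamma^a_{lj}
\]
gives
\begin{equation}\label{expansion}
R(\gamma)=\gamma^{ij}\Ric(g)_{ij}+\A_\gamma\cdot\nabla^2h+q_\gamma(\nabla h).
\end{equation}
Here $\A_\gamma\cdot\nabla^2h=(\gamma^{ia}\gamma^{jb}-\gamma^{ij}\gamma^{ab})\nabla_i\nabla_jh_{ab}$, and $q_\gamma$ is a quadratic form whose coefficients are polynomials in $\gamma^{-1}$. At $\gamma=g$ it is
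\begin{equation}\label{q}
q_g(\nabla h)=\tfrac34|\nabla h|^2-\tfrac12\nabla_lh_{ij}\nabla^ih^{jl}-|\Div h-\tfrac12d\tr h|^2.
\end{equation}
The linearization of $\Theta$ is $\Sg h=(L_gh,\frac12\int_\Omega\tr h)$, where
\[
L_gh=\Div\Div\big(h-(\tr h)g\big)-\langle h,\Ric(g)\rangle.
\]

\subsection{The kernel of $\Sg^*$}
Let $\K$ be the space of solutions $(f,a)$ of $\Sg^*(f,a)=L_g^*f+\frac a2g=0$ on $\Omega$. Thus $a=-2\kappa$ in the notation of \eqref{vstatic}. The trace of this equation is elliptic, so distributional solutions in $L^{p/(p-1)}$ are of class $C^2$ in $\Omega$. We use three facts from \cite[Section 2.1]{cem}, which follow by restricting the equation to geodesics. First, $\dim\K\leq n+2$. Second, $f\in C^2(\Ob)$ for all $(f,a)\in\K$. Third,
\begin{equation}\label{ucp}
\text{if $(f,a)\in\K$ and $f=0$ on a non-empty open set, then $(f,a)=0$.}
\end{equation}

Each $z=(\sigma,\tau)\in L_0^p\times\R$ defines an element $[z]\in\K^*$ by $[z](f,a)=\int_\Omega f\sigma+a\tau$. Let $Z=\{z\in L^p_0\times\R:[z]=0\}$. Integration by parts shows that $\Sg(W_0^{2,p})\subset Z$.

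\subsection{Operators that preserve supports}
We recall the properties of the Bogovski\u{\i} operator from \cite[Section 3]{cm}. Let $\vartheta\in C_c^\infty(\R^n)$ have integral one and support in a closed ball $B$. There is an operator $T=(T^1,\dots,T^n)$ of order $-1$ on $\R^n$ such that, for compactly supported $\varphi$, we have $\partial_iT^i\varphi=\varphi-\vartheta\int\varphi\,dx$, and $\supp T\varphi$ lies in the convex hull of $B\cup\supp\varphi$.

\begin{lemma}[\protect{Cf. \cite{mot,imot}}]\label{bog}
Let $D\subset N$ be a compact smooth domain and let $\hat\nabla$ be a smooth connection on $N$. There is an operator $\Pi_D$ of order $-2$ from functions to symmetric $(2,0)$-tensors with the following properties. The operator $\varphi\mapsto\hat\nabla_i\hat\nabla_j(\Pi_D\varphi)^{ij}-\varphi$ has order $-1$, and $\Pi_D\varphi$ vanishes outside $D$ whenever $\varphi\in L^p(N)$ does.
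\end{lemma}

\begin{proof}
Cover $N$ by finitely many coordinate balls $U_l$ such that $U_l\cap D$ is empty, a half ball, or all of $U_l$. Let $\{\chi_l\}$ be a subordinate partition of unity. Let $T_l$ be the Bogovski\u{\i} operator of a closed ball $B_l\subset U_l$, chosen inside $D$ if $U_l$ meets $D$. Define
\[
\Pi_D\varphi=\sum_l\tfrac12\big(T_l^iT_l^j+T_l^jT_l^i\big)(\chi_l\varphi)\;\partial_i\otimes\partial_j,
\]
where the $l$-th term is computed in the coordinates of $U_l$. All functions occurring in this term are supported in the convex hull of $B_l\cup\supp\chi_l$, a compact subset of $U_l$. Hence the compositions are defined and have order $-2$. Applying $\partial_i\partial_j$ to the components of the $l$-th term gives $\chi_l\varphi$ up to a smoothing operator. The support property holds because $U_l\cap D$ is convex.
\end{proof}

For a symmetric $(2,0)$-tensor $\pi$, put $\iota\pi=\pi^\flat-\frac1{n-1}(\tr\pi)g$. Then
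\begin{equation}\label{iota}
L_g(\iota\pi)=\Div\Div\pi-\langle\iota\pi,\Ric(g)\rangle.
\end{equation}
Let $P=\iota\,\Pi_{\Ob}:L_0^p\to W_0^{2,p}$.

\begin{prop}\label{linear}
There is a finite-dimensional space $E$ of tensors in $C_c^\infty(\Omega)$ such that $(\varphi,e)\mapsto\Sg(P\varphi+e)$ is a Fredholm map of $L_0^p\times E$ onto $Z$. Let $z\mapsto(\varphi,e)$ be a bounded right inverse and put $Gz=P\varphi+e$. Then $G:Z\to W_0^{2,p}$ is also bounded from $Z\cap(C_0^{m,\alpha}\times\R)$ to $C_0^{m+2,\alpha}$ for $0\leq m\leq k-2$.
\end{prop}

\begin{proof}
By \eqref{iota}, $L_gP=I+K$, where $K$ is a finite sum of operators of order $-1$ multiplied by $C^{k-2,\alpha}$ functions. In particular, $K$ is compact on $L_0^p$, so $\Sg P:L_0^p\to L_0^p\times\R$ is Fredholm. The space $\Sg(PL_0^p+C_c^\infty(\Omega))$ contains the range of $\Sg P$, and hence is closed and of finite codimension. It lies in $Z$, and its annihilator lies in $\K$. Thus it equals $Z$, and we can choose $E$.

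If $z=(\sigma,\tau)$ with $\sigma\in C_0^{m,\alpha}$, then $\varphi=\sigma-K\varphi-L_ge$. The operator $K$ maps $L^p$ to $W^{1,p}\subset L^\infty$. It maps $L^\infty$ to $W^{1,q}\subset C^{0,\alpha}$ for large $q$, and $C^{j,\alpha}$ to $C^{j+1,\alpha}$ for $j\leq k-3$. Using these bounds in turn, we obtain $\|\varphi\|_{C^{m,\alpha}}\leq C(\|\sigma\|_{C^{m,\alpha}}+|\tau|)$.
\end{proof}

For the rest of this section, $g$ is smooth. By a \emph{parametrix} we mean a pair $(P_1,P_2)$ of operators of order $-2$, taking functions to functions and to symmetric $(0,2)$-tensors respectively, such that both map $L_0^p$ into $W_0^{2,p}$ and
\[
\varphi\mapsto L_g\big((P_1\varphi)g+P_2\varphi\big)-\varphi
\]
has order $-1$. The pair $(0,P)$ is an example. We also need one that is conformal near a given set.

\begin{lemma}\label{adapted}
For every compact $\Sigma\subset\Omega$ there is a parametrix such that $P_2\varphi$ vanishes on a fixed neighborhood of $\Sigma$ for all $\varphi\in L_0^p$.
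\end{lemma}

\begin{proof}
Note that $L_g(vg)=-(n-1)\Delta v-R(g)v$. Let $\Lambda$ be an operator of order $-2$ that inverts $-(n-1)\Delta$ on $N$ modulo smoothing operators. If $\partial\Omega=\varnothing$, take $(\Lambda,0)$. Otherwise let $D\subset\Ob\setminus\Sigma$ be a compact collar of $\partial\Omega$. Choose $\chi,\chi'\in C_c^\infty(\Omega)$ with $\chi=1$ on $\Omega\setminus D$ and $\chi'=1$ near $\supp\chi$. Put $P_1\varphi=\chi'\Lambda(\chi\varphi)$ and $P_2\varphi=\iota\,\Pi_D((1-\chi)\varphi)$. Modulo operators of order $-1$, the two parts contribute $\chi\varphi$ and $(1-\chi)\varphi$. If $\varphi\in L^p_0$, then $(1-\chi)\varphi$ vanishes outside $D$, and so does $P_2\varphi$.
\end{proof}

The following regularity lemma is proved in Appendix \ref{app}. It is essential that $\delta_0$ does not depend on the derivatives of $g'$.

\begin{lemma}\label{regularity}
For every parametrix there is $\delta_0>0$ with the following property. Let $g'$ be a smooth metric on $N$, let $\varphi\in L^p(N)$, and let $\gamma=(1+P_1\varphi)g'+P_2\varphi$. If $\|g'-g\|_{C^0}+\|\gamma-g\|_{C^0}<\delta_0$ and $R(\gamma)$ is smooth on $N$, then $\varphi$ and $\gamma$ are smooth on $N$.
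\end{lemma}

\subsection{Solving the non-linear problem modulo the kernel}

\begin{prop}\label{modulo}
Let $g$ be smooth and let $B\Subset\Omega$ be a ball. There is $C>0$ such that, for every $z\in Z\cap(C_0^\infty\times\R)$ whose norm $\|z\|$ in $L^p\times\R$ is sufficiently small, there are $h\in C_0^\infty$ and $w\in C_c^\infty(B)$ with
\[
\Theta(g+h)=\Theta(g)+z+(w,0),\qquad\|h\|_{W^{2,p}}\leq C\|z\|,\qquad\|w\|_{C^0}\leq C\|z\|^2.
\]
\end{prop}

\begin{proof}
By \eqref{ucp}, there is a finite-dimensional space $W\subset C_c^\infty(B)$ that is mapped isomorphically onto $\K^*$ by $w\mapsto[(w,0)]$. The map
\[
L_0^p\times E\times W\ni(\varphi,e,w)\mapsto\Theta(g+e+P\varphi)-\Theta(g)-(w,0)\in L_0^p\times\R
\]
is smooth near $0$. Its derivative at $0$ is Fredholm and onto by Proposition \ref{linear}. The inverse function theorem gives a preimage of $z$ of norm $O(\|z\|)$. The tensor $h=e+P\varphi$ is smooth by Lemma \ref{regularity}. Finally, $z+(w,0)=\Sg h+O(\|h\|^2_{W^{2,p}})$ and $[z]=[\Sg h]=0$, so $[(w,0)]=O(\|z\|^2)$.
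\end{proof}

\section{Decreasing the scalar curvature: Proof of Theorem \ref{exact}}

In this section and the next, $n\geq3$ and $g$ is smooth.

\subsection{The approximate solution}\label{sec:approx}
Let $O\subset\Omega$ be an open set carrying smooth functions $y=y^1,y^2,y^3$ with independent differentials. For a metric $g'$, let $e^1,e^2,e^3$ be obtained from $dy^1,dy^2,dy^3$ by the Gram--Schmidt process, and put
\[
A[g']=2|dy|_{g'}^{-1}(e^2\otimes e^2-e^3\otimes e^3).
\]
If $\zeta\in C_c^\infty(O)$ and $A=\zeta A[g']$, then, with respect to $g'$,
\begin{equation}\label{polar}
\tr A=0,\qquad A(\nabla y,\cdot)=0,\qquad|dy|^2|A|^2=8\zeta^2.
\end{equation}

\begin{lemma}[\protect{Cf. \cite{art}, \cite[Section 3]{wan}}]\label{wave}
Let $g_\xi$ and $\zeta_\xi$ be smooth families of metrics and functions, parametrized by a closed ball in a finite-dimensional space. Suppose that all $\zeta_\xi$ are supported in one compact subset of $O$. For large $\lambda$ there are smooth families of metrics $g_{\xi,\lambda}$, equal to $g_\xi$ outside this subset, such that
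\[
g_{\xi,\lambda}-g_\xi,\qquad R(g_{\xi,\lambda})-R(g_\xi)+\zeta_\xi^2,\qquad\text{the coefficients of }\Delta_{g_{\xi,\lambda}}-\Delta_{g_\xi},
\]
and their first derivatives in $\xi$, are uniformly $O(\lambda^{-1})$. Moreover,
\[
|\nabla_{g_\xi}g_{\xi,\lambda}|_{g_\xi}\leq\sqrt8\,|\zeta_\xi|+O(\lambda^{-1}).
\]
\end{lemma}

\begin{proof}
We drop $\xi$ from the notation and compute with respect to $g=g_\xi$. Let $A=\zeta A[g]$ and $\theta=\lambda y$, and set $g_\lambda=\gamma=g+h$ with
\[
h=\lambda^{-1}\sin\theta\,A+\lambda^{-2}b(x,\theta)\,g.
\]
The function $b$, which is $2\pi$-periodic in $\theta$, is chosen below. We have
\begin{align*}
\gamma^{ij}&=g^{ij}-\lambda^{-1}\sin\theta\,A^{ij}+O(\lambda^{-2}),\\
\nabla h&=\cos\theta\,dy\otimes A+O(\lambda^{-1}),\\
\nabla^2h&=-\lambda\sin\theta\,dy\otimes dy\otimes A+\cos\theta\,A'+\partial_\theta^2b\,dy\otimes dy\otimes g+O(\lambda^{-1}),
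\end{align*}
where the tensor $A'$ is independent of $\lambda$ and $b$ and is supported in $\supp\zeta$. The second line gives the gradient bound. By \eqref{polar},
\[
\A_\gamma\cdot(dy\otimes dy\otimes A)=8\lambda^{-1}\zeta^2\sin\theta+O(\lambda^{-2}),\qquad q_\gamma(\nabla h)=6\zeta^2\cos^2\theta+O(\lambda^{-1}).
\]
Put $c=\A_g\cdot A'$. Since $6\cos^2\theta-8\sin^2\theta=-1+7\cos2\theta$, formula \eqref{expansion} gives
\[
R(\gamma)=R(g)-\zeta^2+7\zeta^2\cos2\theta+c\cos\theta-(n-1)|dy|^2\partial_\theta^2b+O(\lambda^{-1}).
\]
The oscillating terms cancel for
\[
b=-\frac{\frac74\zeta^2\cos2\theta+c\cos\theta}{(n-1)|dy|^2}.
\]
Next, $\Delta_\gamma=\gamma^{ij}\nabla_i\nabla_j-\gamma^{ij}\Gamma_{ij}^l\nabla_l$. By \eqref{polar},
\[
\gamma^{ij}\Gamma^l_{ij}=(\Div h-\tfrac12d\tr h)^l+O(\lambda^{-1})=O(\lambda^{-1}).
\]
Finally, each of the three quantities in the statement has the form $\lambda^{-1}F(x,\lambda y,\xi,\lambda^{-1})$, where $F$ is smooth, and periodic in its second argument. Since $y$ does not depend on $\xi$, the bounds survive differentiation in $\xi$.
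\end{proof}

\subsection{The exact solution}

\begin{prop}\label{decrease}
Let $\sigma\in C_c^\infty(\Omega)$ with $\sigma\leq0$, and let $\eta>0$. There is a smooth metric $\gamma$ with $\gamma-g\in C_0^\infty$ and
\[
\Theta(\gamma)=\Theta(g)+(\sigma,0),\qquad|\gamma-g|\leq\eta,\qquad|\nabla\gamma|\leq|8\sigma|^{1/2}+\eta.
\]
\end{prop}

\begin{proof}
We may assume that $\sigma\not\equiv0$. Removing the boundaries of finitely many coordinate balls from $\{\sigma<0\}$, we obtain an open subset $O$ of full measure that is a finite disjoint union of open subsets of charts. Thus $O$ carries functions $y^1,y^2,y^3$ as in Section \ref{sec:approx}. Fix a ball $B\Subset O$. Choose $\chi_j\in C_c^\infty(O)$ with $0\leq\chi_j\leq1$, with $\chi_j=1$ on $B$, and with $\chi_j\to1$ pointwise on $O$. Let $(P_1,P_2)$ be the parametrix of Lemma \ref{adapted} for $\Sigma=\supp\sigma$. For $\varphi\in L_0^p$ we write $v=P_1\varphi$.

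\emph{Step 1: The limiting problem.} Let $\xi=(h,w)$, where $h\in C_c^\infty(\Omega)$ is a symmetric tensor and $w\in C_c^\infty(B)$ is a function. Consider
\[
F(\xi,\varphi)=\Theta\big((1+v)(g+h)+P_2\varphi\big)+\Big(\frac{\sigma+w}{1+v},\,0\Big)\in L^p(\Omega)\times\R.
\]
Then $F(0)=\Theta(g)+(\sigma,0)$, and
\[
DF(0)(\xi,\varphi)=\Sg(h+vg+P_2\varphi)+(w-\sigma v,0).
\]
For $\xi=0$, the first component is the identity plus a compact operator, applied to $\varphi$. Hence $DF(0)$ is Fredholm in $\varphi$, and its full range is closed and of finite codimension. Suppose that $(f,a)$ annihilates this range. Varying $h$ shows that $(f,a)\in\K$, and varying $w$ shows that $f=0$ on $B$. By \eqref{ucp}, $(f,a)=0$.

We can therefore restrict $\xi$ to a finite-dimensional space $\Xi$ such that $DF(0):\Xi\times L_0^p\to L^p(\Omega)\times\R$ is Fredholm and onto. Let $H$ be a bounded right inverse. Fix a product $\mathcal U\subset\Xi\times L_0^p$ of closed balls about $0$, so small that on $\mathcal U$ the metrics above are uniformly positive, $|v|\leq\frac12$, and $\sigma+w<0$ on $O$.

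\emph{Step 2: Approximation.} For each $j$, apply Lemma \ref{wave} with $g_\xi=g+h$ and $\zeta_\xi=\chi_j\sqrt{-\sigma-w}$. Call the resulting metrics $g_{\xi,j,\lambda}$, and define
\[
F_{j,\lambda}(\xi,\varphi)=\Theta\big((1+v)g_{\xi,j,\lambda}+P_2\varphi\big).
\]
The first components of $F_{j,\lambda}$ and $F$ agree outside $\Sigma$. Near $\Sigma$ we have $P_2\varphi=0$, and we can use the formula
\[
R\big((1+v)g'\big)=\frac{R(g')}{1+v}-(n-1)\frac{\Delta_{g'}v}{(1+v)^2}-\frac{(n-1)(n-6)}4\frac{|dv|^2_{g'}}{(1+v)^3}
\]
for both $g'=g_{\xi,j,\lambda}$ and $g'=g+h$. The metric $g'$ enters this formula, and the volume, only through the quantities controlled by Lemma \ref{wave}. Since $\chi_j^2w=w$, it follows that, for fixed $j$,
\[
F_{j,\lambda}-F=\Big(\frac{(\chi_j^2-1)\sigma}{1+v},\,0\Big)+O(\lambda^{-1})\quad\text{in }C^1(\mathcal U;L^p(\Omega)\times\R).
\]
By dominated convergence, $(\chi_j^2-1)\sigma\to0$ in $L^p$. Thus we can choose $\lambda_j$ so large that $F_j:=F_{j,\lambda_j}\to F$ in $C^1(\mathcal U)$, and so that $g_{\xi,j}:=g_{\xi,j,\lambda_j}$ satisfies
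\begin{equation}\label{gj}
|g_{\xi,j}-(g+h)|\leq j^{-1},\qquad|\nabla_{g+h}\,g_{\xi,j}|_{g+h}\leq|8(\sigma+w)|^{1/2}+j^{-1}.
\end{equation}

\emph{Step 3: Correction.} Consider the maps $z\mapsto z-F_j(Hz)+F(0)$. On a fixed small ball about $0$ in $L^p(\Omega)\times\R$, they have Lipschitz constant at most $\frac12$ for large $j$. Their values at $0$ tend to $0$. Hence they have fixed points $z_j\to0$. Write $Hz_j=(\xi_j,\varphi_j)$ and
\[
\gamma_j=(1+P_1\varphi_j)\,g_{\xi_j,j}+P_2\varphi_j.
\]
Then $\Theta(\gamma_j)=F(0)=\Theta(g)+(\sigma,0)$, and $\gamma_j=g$ outside $\Ob$. We have $\xi_j\to0$ in $C^\infty$ and $P_i\varphi_j\to0$ in $C^1$. Thus \eqref{gj} gives the required estimates for large $j$. Both $g_{\xi_j,j}$ and $\gamma_j$ converge uniformly to $g$, so $\gamma_j$ is smooth on $N$ for large $j$ by Lemma \ref{regularity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
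If $\supp\sigma$ is compact, choose a compact smooth domain in $U$ that contains $\supp\sigma$ in its interior, and apply Proposition \ref{decrease} to each of its components.

In general, compose a proper smooth function on $M$ with a partition of unity on the line. This gives $\sigma=\sum_{j\geq1}\sigma_j$, where the $\sigma_j\leq0$ have compact, locally finite supports, and at most two of them are non-zero at any point. Choose a locally finite family of open sets $U_j\Subset U$ with $\supp\sigma_j\subset U_j$. We may assume that $\eta\leq\frac1{100}$.

Let $\gamma_0=g$. The compact case, applied to $\gamma_{j-1}$, gives $\gamma_j=\gamma_{j-1}+h_j$ with $\supp h_j\subset U_j$, with $R(\gamma_j)=R(\gamma_{j-1})+\sigma_j$, and with
\[
|h_j|\leq2^{-j}\eta,\qquad|\nabla h_j|\leq3|\sigma_j|^{1/2}+2^{-j}\eta.
\]
To state the second bound in terms of $g$, we used that $|\gamma_{j-1}-g|\leq\frac1{100}$ and $(1.01)^{3/2}\sqrt8<3$. The change of connection contributes at most $C_j|h_j|$, where $C_j$ is fixed before $h_j$ is chosen, and this can be made as small as we wish. The locally finite sum $\gamma=g+\sum_jh_j$ has the required properties, since $3\sqrt2<5$.
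\end{proof}

\section{Proof of Theorem \ref{main}}

We first construct a metric whose scalar curvature is at least the prescribed one and whose volume is at most the prescribed one. We then add the missing volume, and remove the excess scalar curvature with Proposition \ref{decrease}.

\subsection{Increasing the scalar curvature}
Let $J$ be one of the sets $\{0\}$, $(-\infty,0]$, $\R$. Consider the condition
\begin{equation}\label{HJ}
\text{no non-zero $(f,a)\in\K$ satisfies both $f\geq0$ and $as\geq0$ for all $s\in J$.}
\end{equation}
For $J=\{0\}$, this is condition a) of Theorem \ref{iff}. For $J=(-\infty,0]$, it is the hypothesis of Theorem \ref{main}. For $J=\R$, it says that there is no non-negative static potential.

\begin{prop}\label{increase}
Assume \eqref{HJ}. There are $\epsilon,C>0$ with the following property. If $\sigma\in C_0^\infty$ and $\|\sigma^+\|_{L^p}+|\tau|<\delta<\epsilon$, then there is a smooth metric $\tilde g$ with $\tilde g-g\in C_0^\infty$, with $\|\tilde g-g\|_{C^1}\leq C\delta$, and with
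\[
\Theta(\tilde g)=\Theta(g)+(\sigma+\mu,\tau+s).
\]
Here $s\in J$, and $\mu\in C_c^\infty(\Omega)$ satisfies $0\leq\mu\leq\sigma^-+C\delta$ and $\mu\not\equiv0$.
\end{prop}

\begin{proof}
The set $\{[(w,s)]:0\leq w\in C_c^\infty(\Omega),\ s\in J\}$ is a convex cone in the finite-dimensional space $\K^*$. If it were a proper subset, it would lie in a closed half-space, and the element of $\K$ defining this half-space would violate \eqref{HJ}. So the cone is all of $\K^*$. Represent the elements of a basis and their negatives once and for all. Taking non-negative combinations, we can write every $\ell\in\K^*$ as
\begin{equation}\label{cone}
\ell=[(w,s)],\qquad0\leq w\in C_c^\infty(\Omega),\quad s\in J,\quad\|w\|_{C^0}+|s|\leq C|\ell|.
\end{equation}

Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. Put $\sigma'=\chi(\sigma/\delta)\sigma$. Then $|\sigma'|\leq\sigma^++2\delta$ and $0\leq\sigma'-\sigma\leq\sigma^-$. Moreover, $\sigma'=\sigma$ near $\partial\Omega$.

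Fix a ball $B\Subset\Omega$ and a function $0\leq w_0\in C_c^\infty(\Omega)$ with $w_0=1$ on $B$. Apply \eqref{cone} to $\ell=-[(\sigma'+\delta w_0,\tau)]$, which has size $O(\delta)$. Then
\[
z=(\sigma'+\delta w_0+w,\ \tau+s)\in Z,\qquad\|z\|\leq C\delta.
\]
Proposition \ref{modulo} gives $\tilde g$ with $\|\tilde g-g\|_{C^1}\leq C\delta$ and $\Theta(\tilde g)=\Theta(g)+z+(w',0)$, where $w'\in C_c^\infty(B)$ and $|w'|\leq C\delta^2$. If $\epsilon$ is small, the function $\mu=(\sigma'-\sigma)+\delta w_0+w+w'$ is non-negative everywhere and positive on $B$.
\end{proof}

\subsection{Increasing the volume}

\begin{lemma}[\protect{Cf. \cite{gl,kobayashi}}]\label{neck}
Let $B\Subset\Omega$ be a geodesic ball with center $x_0$, and let $\eta>0$. For every sufficiently small $\rho>0$ there are a smooth metric $g_\rho$ on $\Ob\setminus\{x_0\}$ and a concentric ball $B'\Subset B$ such that:
\begin{enumerate}
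\item[a)] $g_\rho=g$ outside a compact subset of $B$, and $R(g_\rho)\geq R(g)-\eta$;
\item[b)] $(B'\setminus\{x_0\},g_\rho)$ is a round half-cylinder of radius $\rho$;
\item[c)] $|\vol(\Ob\setminus B',g_\rho)-V(g)|<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the distance to $x_0$ and let $\psi=(\rho/r)^{(n-2)/2}$. If $r_0$ is small, then on $\{0<r\leq2r_0\}\Subset B$ we have
\[
-\tfrac{4(n-1)}{n-2}\Delta\psi=\big((n-1)(n-2)+O(r^2)\big)r^{-2}\psi\geq r^{-2}\psi.
\]
Let $0\leq\chi\leq1$ be a cut-off function with $\chi=1$ for $r\leq r_0$ and $\chi=0$ for $r\geq2r_0$. Put $g'=(1+\chi\psi)^{4/(n-2)}g$. For $r,\rho\leq r_0$,
\[
R(g')-R(g)\geq r^{-2}\psi(1+\psi)^{-\frac{n+2}{n-2}}-C\min\{\psi,1\}\geq\Big(\frac1{32r_0^2}-C\Big)\min\{\psi,1\},
\]
where $C$ depends only on $n$ and $\sup|R(g)|$. In the region $\psi\geq1$ we used that $r^{-2}\psi^{-4/(n-2)}=\rho^{-2}$. Fix $r_0$ so that the right side is non-negative. On $\{r\geq r_0\}$, $g'\to g$ smoothly as $\rho\to0$. Thus $g'$ satisfies a) for small $\rho$.

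Write $g=dr^2+r^2\omega_r$ in polar coordinates, and let $t=\log(\rho/r)$. For $t\geq0$,
\[
\rho^{-2}g'=\big(1+e^{-(n-2)t/2}\big)^{4/(n-2)}(dt^2+\omega_{\rho e^{-t}}).
\]
As $t\to\infty$, this converges in $C^2$ to the unit cylinder, uniformly for $\rho\leq r_0$. Fix a large $t_0$, independent of $\rho$, and define $g_\rho$ by interpolating on $\{t_0\leq t\leq t_0+1\}$ between $g'$ and $\rho^2(dt^2+g_{\Sph^{n-1}})$. Then $R(g_\rho)\geq\rho^{-2}$ for $t\geq t_0$. Hence a) and b) hold for small $\rho$, with $B'=\{r<\rho e^{-t_0-1}\}$. Outside $B'$ we have $g_\rho\leq Cg$ with $C$ independent of $\rho$, and $g_\rho\to g$ pointwise. This gives c).
\end{proof}

\begin{prop}\label{free}
Let $\sigma\in C_c^\infty(\Omega)$ with $\sigma\leq0$ and $\sigma\not\equiv0$, and let $\tau\geq0$. Then \eqref{problem} has a smooth solution with $\gamma-g\in C_0^\infty$.
\end{prop}

\begin{proof}
By Proposition \ref{decrease}, we may assume that $\tau>0$. Choose a small geodesic ball $B$ and $\eta\in(0,\tau/2)$ with $\sigma<-\eta$ on $B$, and apply Lemma \ref{neck}. Fix a rotationally symmetric metric of positive scalar curvature on the $n$-disk that is a unit cylinder near the boundary. Scaled by the factor $\rho$, it has volume $O(\rho^n)$, and its scalar curvature exceeds $\sup R(g)$ for small $\rho$. Cut the half-cylinder at a finite length and attach this cap. A radial reparametrization identifies the capped cylinder with $B'$.

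Choosing first $\rho$ and then the length, we obtain a smooth metric $g'$ on $\Ob$ with $V(g')=V(g)+\tau$. It satisfies $R(g')\geq R(g)-\eta$, and $g'=g$ outside $B$. Thus $R(g)+\sigma-R(g')$ is non-positive and has compact support in $\Omega$. Apply Proposition \ref{decrease} to $g'$ and this function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $2\epsilon$ be the smallness constant of Proposition \ref{increase} for $J=(-\infty,0]$. Apply that proposition to $(\sigma,\min\{\tau,0\})$. We obtain $\tilde g$ with $R(\tilde g)=R(g)+\sigma+\mu$ and $V(\tilde g)\leq V(g)+\tau$. Now apply Proposition \ref{free} to $\tilde g$, with the data $-\mu$ and $V(g)+\tau-V(\tilde g)$.
\end{proof}

\begin{remark}
Condition \eqref{HJ} passes to $\Omega_r=\{x:d(x,\partial\Omega)>r\}$ for small $r>0$. Indeed, the kernels of $\Sg^*$ on $\Omega_r$ stabilize to $\K$ as $r\to0$, by \eqref{ucp} and finite dimensionality, and the unit sphere of $\K$ is compact. Consequently, if $\sigma$ is supported in a fixed compact subset of $\Omega$, then $\gamma-g$ can be taken to have compact support in $\Omega$ in Theorems \ref{main}--\ref{holder}. The constants then depend on this subset.
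\end{remark}

\section{The second variation: Proofs of Theorems \ref{iff} and \ref{holder}}

\subsection{The quadratic form of a potential}
In \eqref{expansion}, write $(\A_\gamma-\A_g)\cdot\nabla^2h$ as a divergence minus $\nabla\A_\gamma\cdot\nabla h$. Up to $O(|h||\nabla h|^2)$,
\[
-\nabla\A_\gamma\cdot\nabla h=|\Div h|^2+\nabla_lh_{ij}\nabla^ih^{jl}-\langle\Div h,d\tr h\rangle-|\nabla h|^2.
\]
Adding \eqref{q}, we find for $C^0$-small $h$ that
\begin{equation}\label{second}
\begin{split}
R(g+h)-R(g)-L_gh={}&-\tfrac14|\nabla h|^2+\tfrac12\nabla_lh_{ij}\nabla^ih^{jl}-\tfrac14|d\tr h|^2\\
&+\Div\big(O(|h||\nabla h|)\big)+O\big(|h|^2+|h||\nabla h|^2\big).
\end{split}
\end{equation}
For $(f,a)\in\K$ and $h\in W_0^{2,p}$, define
\[
I_f(h)=\int_\Omega f\Big(-\tfrac14|\nabla h|^2+\tfrac12|\Div h|^2-\tfrac14|d\tr h|^2\Big).
\]
Two integrations by parts show that $\int f\nabla_lh_{ij}\nabla^ih^{jl}=\int f|\Div h|^2+O(\|h\|_{L^2}\|h\|_{H^1})$. Let $\Phi(h)=\Theta(g+h)-\Theta(g)$. Since $[\Sg h]=0$, \eqref{second} implies
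\begin{equation}\label{pairing}
[\Phi(h)](f,a)=I_f(h)+O\big(\|h\|_{L^2}\|h\|_{H^1}+\|h\|_{C^0}\|h\|^2_{H^1}\big).
\end{equation}

The next lemma is an instance of compensated compactness \cite{tartar}.

\begin{lemma}\label{sign}
Let $g$ be smooth and $f\geq0$. Suppose that $u_j\in C_0^\infty$ is bounded in $H^1$, that $u_j\to0$ in $L^2$, and that $L_gu_j\to0$ in $H^{-1}(N)$. Then $\limsup I_f(u_j)\leq0$.
\end{lemma}

\begin{proof}
Let $I^0$ and $L^0$ denote $I_1$ and $L_g$ on Euclidean space, and let $u$ be a compactly supported symmetric tensor there. At a frequency $\nu\neq0$, choose an orthonormal basis with $e_1=\nu/|\nu|$, and put $T=\sum_{a\geq2}\hat u_{aa}$. Then $\widehat{L^0u}=|\nu|^2T$. The integrand of $I^0(u)$ on the Fourier side is
\[
|\nu|^2\Big(-\tfrac14\sum_{a,b\geq2}|\hat u_{ab}|^2-\tfrac12\mathrm{Re}(\hat u_{11}\overline T)-\tfrac14|T|^2\Big)\leq\tfrac12|\nu|^2|\hat u||T|.
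\]
Therefore
\begin{equation}\label{flat}
I^0(u)\leq C\|u\|_{H^1}\big(\|L^0u\|_{H^{-1}}+\|u\|_{L^2}\big).
\end{equation}

Cover $\Ob$ by finitely many normal coordinate balls of small radius $r$ with centers $x_l\in\Ob$. Choose subordinate smooth functions $\chi_l$ with $\sum\chi_l^2=1$ on $\Ob$. Since $u_j\to0$ in $L^2$, first order operators with smooth coefficients send $u_j$ to $0$ in $H^{-1}$. In particular, $L_g(\chi_lu_j)\to0$ in $H^{-1}$. Freezing coefficients, we obtain, as $j\to\infty$,
\begin{align*}
\|L^0(\chi_lu_j)\|_{H^{-1}}&\leq Cr\|\chi_l\nabla u_j\|_{L^2}+o(1),\\
I_f(u_j)&\leq\sum_lf(x_l)I^0(\chi_lu_j)+Cr\|\nabla u_j\|^2_{L^2}+o(1),
\end{align*}
with $C$ independent of $r$. Since $f(x_l)\geq0$, \eqref{flat} gives $\limsup I_f(u_j)\leq Cr\sup_j\|\nabla u_j\|^2_{L^2}$. Let $r\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{iff}}
Assume a). Proposition \ref{increase} with $J=\{0\}$ gives $\tilde g$ with $\|\tilde g-g\|_{C^1}\leq C\delta$ and $\Theta(\tilde g)=\Theta(g)+(\sigma+\mu,\tau)$. Apply Proposition \ref{decrease} to $\tilde g$ and $-\mu$, with $\eta=\delta$. Since $\mu\leq\sigma^-+C\delta$, the resulting metric satisfies b).

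Conversely, assume b), and suppose that a) fails. Then there is a non-zero $(f,a)\in\K$ with $f\geq0$. Choose $0\leq\sigma\in C_c^\infty(\Omega)$ with $\int f\sigma>0$. For small $t>0$, b) provides $h_t\in C_0^\infty$ with
\[
\Phi(h_t)=(t\sigma,0),\qquad|h_t|\leq Ct,\qquad|\nabla h_t|\leq Ct^{1/2}.
\]
By \eqref{second}, $\|L_gh_t\|_{H^{-1}(N)}\leq Ct$. Thus Lemma \ref{sign} applies to $u_t=t^{-1/2}h_t$ as $t\to0$. On the other hand, \eqref{pairing} gives $I_f(u_t)=\int f\sigma+O(t^{1/2})$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{holder}}
Let $X=C_0^{m+2,\alpha}$ and $Y=C_0^{m,\alpha}\times\R$. The map $\Phi:X\to Y$ is smooth near $0$. If $\K=0$, then $\Phi\circ G:Y\to Y$ has the identity as its derivative at $0$. The inverse function theorem gives the solution with $\beta=1$.

Suppose now that $\K\neq0$ and that every potential changes sign. We will find a regular zero of the quadratic map
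\[
Q(h)=\tfrac12[D^2\Phi(0)(h,h)]\in\K^*
\]
on $\ker\Sg$, and then argue as in the second order open mapping theorem, cf. \cite[Chapter 20]{as}. Replacing $h$ by $th$ in \eqref{pairing} and letting $t\to0$, we see that
\begin{equation}\label{QI}
Q(h)(f,a)=I_f(h)+O(\|h\|_{L^2}\|h\|_{H^1}).
\end{equation}

The evaluations $(f,a)\mapsto f(x)$, $x\in\Omega$, lie in no closed half-space of $\K^*$ through the origin. Hence finitely many of them, at distinct points $x_1,\dots,x_d$, generate $\K^*$ as a convex cone. This property is stable under small perturbations. We can thus choose smooth functions $\zeta_j$, with disjoint supports in coordinate balls about the $x_j$, such that the functionals $\ell_j(f,a)=\int f\zeta_j^2$ also generate $\K^*$ as a convex cone. Writing $-\sum\ell_j$ as a non-negative combination of the $\ell_j$, we find a linear relation among them with positive coefficients. Therefore
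\[
Q_\infty(s)=-\sum_js_j^2\ell_j,\qquad s\in\R^d,
\]
has a zero at which its derivative is onto.

Let $y_j$ be the first coordinate in the $j$-th ball, and put $h_{j,\lambda}=\lambda^{-1}\sin(\lambda y_j)\zeta_jA[g]\in X$. By \eqref{polar}, the term of order $\lambda$ in $L_gh_{j,\lambda}$ vanishes, so $L_gh_{j,\lambda}$ is uniformly bounded. Since $h_{j,\lambda}\to0$ uniformly, $\Sg h_{j,\lambda}\to0$ weakly in $Z$. Hence $G\Sg h_{j,\lambda}\to0$ weakly in $W^{2,p}$, and so strongly in $C^1$. Define
\[
H_\lambda(s)=\sum_js_j(h_{j,\lambda}-G\Sg h_{j,\lambda})\in X\cap\ker\Sg.
\]
By \eqref{QI} and \eqref{polar},
\[
Q(H_\lambda(s))(f,a)=-2\sum_js_j^2\int f\zeta_j^2\cos^2(\lambda y_j)+o(1)\longrightarrow Q_\infty(s)(f,a).
\]
These maps are quadratic in $s$, so their coefficients converge. We can therefore fix a large $\lambda$ such that, with $H=H_\lambda$, the map $Q\circ H$ has a zero $s_*$ at which its derivative is onto.

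For $s\in\R^d$ and $z\in Y\cap Z$, put
\[
\Psi(t,s,z)=t^{-2}\Phi\big(tH(s)+t^2Gz\big).
\]
Since $\Sg H(s)=0$, Taylor's formula shows that $\Psi$ extends smoothly to $t=0$, with
\[
\Psi(0,s,z)=z+\tfrac12D^2\Phi(0)(H(s),H(s)).
\]
As $Q(H(s_*))=0$, there is $z_*\in Y\cap Z$ with $\Psi(0,s_*,z_*)=0$. At this point the derivative in $(s,z)$ is onto and has finite-dimensional kernel. By the implicit function theorem, there are $t_0,r>0$ such that, for $|t|<t_0$, the image under $\Psi(t,\cdot,\cdot)$ of a fixed bounded set contains the closed ball of radius $r$ in $Y$.

Given a small non-zero $(\sigma,\tau)\in Y$, let $t^2=\|(\sigma,\tau)\|_Y/r$ and solve $\Psi(t,s,z)=t^{-2}(\sigma,\tau)$. Then $\gamma=g+tH(s)+t^2Gz$ solves \eqref{problem}, and $\|\gamma-g\|_X\leq C|t|$. This is the estimate with $\beta=\frac12$.

If $g$ is smooth, then so is $H(s)$, by Proposition \ref{linear}. In both cases $\gamma$ is then of the form $g'+P\varphi$, with $g'$ smooth and close to $g$. If $\sigma$ is smooth as well, Lemma \ref{regularity} shows that $\gamma$ is smooth. Finally, $\|\Phi(h)\|_Y\leq C\|h\|_X$ and $|[\Phi(h)]|\leq C\|h\|_X^2$ for small $h$. The first inequality rules out $\beta>1$, and the second rules out $\beta>\frac12$ when $\K\neq0$. \qed

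\section{Constant scalar curvature metrics with prescribed volume}

\subsection{Gluing: Proof of Theorem \ref{glue}}
Let $v>V_1+V_2$. Apply Proposition \ref{increase} on each $\overline U_i$, with $J=\R$, $(\sigma,\tau)=0$, and $\delta$ small. We obtain smooth metrics $\tilde g_i$ on $M_i$ that agree with $g_i$ outside $U_i$ and satisfy
\begin{equation}\label{prep}
R(\tilde g_i)=c+\mu_i,\qquad\vol(M_1,\tilde g_1)+\vol(M_2,\tilde g_2)<v,
\end{equation}
where $0\leq\mu_i\in C_c^\infty(U_i)$ and $\mu_i\not\equiv0$. If $\overline U_1$ satisfies the hypothesis of Theorem \ref{main}, we instead use $J=(-\infty,0]$ and $(\sigma,\tau)=(0,-\epsilon)$ on $\overline U_1$, for a fixed small $\epsilon>0$. Then $\vol(M_1,\tilde g_1)\leq V_1-\epsilon$, so \eqref{prep} can be arranged for every $v>V_1+V_2-\epsilon$.

Choose geodesic balls $B_i\Subset U_i$ and $\eta>0$ such that $\mu_i>\eta$ on $B_i$ and the sum in \eqref{prep} is less than $v-2\eta$. Apply Lemma \ref{neck} to both metrics with the same $\rho$. Replace the two half-cylinders by a single finite cylinder, with length chosen so that the total volume is $v$. This gives a smooth metric $g'$ on $M_1\#M_2$. The function $c-R(g')$ is non-positive, and it has compact support in the interior of $\overline U_1\#\overline U_2$. Proposition \ref{decrease}, applied on $\overline U_1\#\overline U_2$, completes the proof. \qed

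\subsection{Counterexamples to Min-Oo's conjecture with constant scalar curvature}
For every $n\geq3$, Brendle, Marques, and Neves \cite[Theorem 7]{bmn} constructed a smooth metric $g$ on the hemisphere $\Sph^n_+$ that is round near the equator and satisfies $R(g)\geq n(n-1)$, with strict inequality somewhere. Counterexamples to Min-Oo's conjecture with large volume were derived from their work in \cite[Proposition 6.2]{cem}; see also \cite{sweeney}. The excess scalar curvature can be removed altogether.

\begin{cor}
Let $n\geq3$. For every sufficiently large $v$ there is a smooth metric on $\Sph^n_+$, of volume $v$ and of constant scalar curvature $n(n-1)$, that agrees with the round metric near the equator.
\end{cor}

\begin{proof}
Let $g$ be the metric above. Choose a closed cap $\Ob$ in the open hemisphere such that $g$ is round outside a compact subset of $\Omega$. For $v\geq\vol(\Sph^n_+,g)$, apply Proposition \ref{free} on $\Ob$ with $\sigma=n(n-1)-R(g)$ and $\tau=v-\vol(\Sph^n_+,g)$.
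\end{proof}

\appendix

\section{Proof of Lemma \ref{regularity}}\label{app}

Write $v=P_1\varphi$ and $u=P_2\varphi$. By \eqref{expansion},
\[
R(\gamma)=\A_\gamma\cdot(\nabla^2v\otimes g'+\nabla^2u)+F(x,v,\nabla v,u,\nabla u),
\]
where $F$ is smooth. By the definition of a parametrix, $\A_g\cdot(\nabla^2v\otimes g+\nabla^2u)=\varphi+K\varphi$ with $K$ of order $-1$. Using a fixed finite atlas and a partition of unity, we can thus write
\begin{equation}\label{boot}
\varphi+\mathcal E\varphi=\psi,\qquad\mathcal E=\sum_le_lQ_l,\qquad\psi=R(\gamma)-F-K\varphi.
\end{equation}
The $Q_l$ are localized components of $\nabla^2P_1$ and $\nabla^2P_2$. They are scalar operators of order $0$ that do not depend on $g'$ or $\varphi$. The $e_l$ are smooth functions of $x$, $g'(x)$, and $\gamma(x)$ that vanish when $g'(x)=\gamma(x)=g(x)$. Choose $\delta_0$ so that $\mathcal E$ has norm at most $\frac12$ on $L^p(N)$.

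Assume that $\varphi\in W^{m,p}$ for some $m\geq0$. We show that $\varphi\in W^{m+1,p}$. Since $p>n$, we have $e_l\in W^{m+2,p}$ and $\psi\in W^{m+1,p}$. Let $Y$ be a product of $m$ smooth vector fields and put $\varphi'=Y\varphi\in L^p$. Applying $Y$ to \eqref{boot} gives
\[
(I+\mathcal E)\varphi'=\psi':=Y\psi-\sum_l\big(e_l[Y,Q_l]\varphi+[Y,e_l]Q_l\varphi\big).
\]
The operator $[Y,Q_l]$ has order $m-1$, and $[Y,e_l]$ is a differential operator of order $m-1$ with coefficients in $W^{2,p}$. Hence $\psi'\in W^{1,p}$.

Let $X$ be a smooth vector field, and let $U_t$ denote pull-back by its flow. Then
\[
[U_t,e_lQ_l]=(U_te_l-e_l)\,U_tQ_l+e_l\int_0^tU_s[X,Q_l]U_{t-s}\,ds.
\]
Since $e_l\in C^1$ and $[X,Q_l]$ has order $0$, this operator has norm $O(|t|)$ on $L^p$. From
\[
(I+\mathcal E)(U_t\varphi'-\varphi')=U_t\psi'-\psi'-[U_t,\mathcal E]\varphi'
\]
and $\|\mathcal E\|\leq\frac12$, we conclude that $\|U_t\varphi'-\varphi'\|_{L^p}=O(|t|)$. Therefore $X\varphi'\in L^p$. As $X$ and $Y$ are arbitrary, $\varphi\in W^{m+1,p}$. By induction $\varphi$ is smooth, and so is $\gamma$. \qed

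\end{document}
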